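\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\tEnd{\widetilde{\End}}
\def\cEnd{\underline{\End}}
\def\tK{\widetilde{K}}
\def\cB{\mathcal B}
\begin{document}
\begin{center}
{\Large Twisted Endomorphisms and Whitehead Groups of Localizations\\[0.5ex]
for Hyperbolic Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
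Let $G=\pi\rtimes\Z$ be a torsion-free word hyperbolic group. We prove that
a twisted endomorphism over $\Z\pi$ is determined up to extensions by the
traces of its powers, and we find which traces occur. This is a
non-commutative form of Almkvist's theorem. The higher $K$-groups of
twisted endomorphisms are reduced to those of tuples of matrices over the
coefficient ring, and are computed over algebraically closed fields.

We also show that the Cohn localization used in circle-valued Morse theory
embeds in the Novikov ring of $G$. The reduced Whitehead group of the
localized polynomial ring is free abelian and is detected by Pajitnov's
logarithm.
\end{abstract}

\section{Introduction}
\subsection{Endomorphisms}
Let $\tEnd_0(A)$ be the Grothendieck group of endomorphisms of finitely
generated (f.g.) projective $A$-modules, modulo zero endomorphisms. For
commutative $A$, Almkvist~\cite{Alm74} showed that the characteristic
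polynomial is injective on $\tEnd_0(A)$ and that its values are the
rational power series with constant term $1$.

For general $A$, Ranicki~\cite{Ran98} identified $\tEnd_0(A)$ with the
reduced $K_1$ of a Cohn localization $\Sigma^{-1}A[x]$, and
Sheiham~\cite{She03} expressed that group as units modulo commutators. To
compare two classes one would like to expand them as power series. However,
Sheiham~\cite{She01} found that $\Sigma^{-1}A[x]\to A[[x]]$ can lose
information, both as a map of rings and on $K_1$. Thus the non-commutative
characteristic polynomials of~\cite{CLMPZ,DKNP} are not complete invariants
in general. We prove both halves of Almkvist's theorem, completeness and
rationality, for the twisted endomorphisms which come from negatively
curved spaces.

Throughout, $G$ is a countable group, $\xi:G\to\Z$ is a surjective
homomorphism and $R$ is a ring. Put
\[
\pi=\Ker\xi,\quad G_m=\xi^{-1}(m),\quad G_+=\bigcup_{m>0}G_m,\quad
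A=R\pi,\quad M=R[G_1].
\]
A \emph{twisted endomorphism} is an $A$-linear map
$\alpha:P\to P\otimes_AM$ with $P$ a f.g.\ projective right $A$-module. For
free $P$ it is a square matrix with entries in $M$. The reduced class group
is written $\tEnd_0(A;M)$; groups of this kind receive L\"uck's universal
Lefschetz invariant~\cite{Luc99}. The Hattori--Stallings trace of
$\alpha^m$ is an $R$-linear combination of $\pi$-conjugacy classes in $G_m$
when $R$ is commutative. For $g\in G_m$, $m>0$, let $\tau_\alpha(g)$ be the
coefficient of the class of $g$.

\begin{definition}\label{def:rational}
A conjugation-invariant function $\tau:G_+\to R$ is \emph{rational} if
\begin{enumerate}
\item it vanishes outside the conjugates of some finitely generated
subsemigroup of $G_+$, and
\item for every finite $T\subset G_1$ there are families of square matrices
$(X_t)_{t\in T}$ and $(Y_t)_{t\in T}$ over $R$ such that, for all $m\geq1$
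and $t_1,\dots,t_m\in T$,
\[
\tau(t_1\cdots t_m)=\tr(X_{t_1}\cdots X_{t_m})-\tr(Y_{t_1}\cdots Y_{t_m}).
\]
\end{enumerate}
\end{definition}

We use only one consequence of negative curvature. Write
$\langle T\rangle$ for the subsemigroup generated by $T$.

\begin{definition}\label{def:thin}
The homomorphism $\xi$ is \emph{thin} if, for every finite $T\subset G_1$,
the set
$K(T)=\{d\in\pi\mid d^{-1}\langle T\rangle d\cap\langle T\rangle
\neq\emptyset\}$ is finite.
\end{definition}

If $G$ is word hyperbolic then every $\xi$ is thin
(proposition~\ref{prop:examples}). The kernel $\pi$ need not be finitely
generated, and $G$ need not be residually finite.

\begin{maintheorem}\label{thm:class}
Suppose $\xi$ is thin and $\pi$ is torsion-free; for example, let $G$ be
any torsion-free word hyperbolic group. If $R$ is a principal ideal domain
of characteristic zero then there is an isomorphism
\begin{align*}
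\tEnd_0(A;M)&\cong\{\text{rational functions }G_+\to R\}\\
[P,\alpha]&\mapsto\tau_\alpha
\end{align*}
and this group is free abelian.
\end{maintheorem}

For $G=\Z$ this is Almkvist's theorem for $R$, written in terms of power
sums. Without thinness the map can fail to be injective, even for a
finitely presented torsion-free group (example~\ref{ex:failure}). Note that
$\pi\times\Z\to\Z$ is not thin when $\pi$ is infinite, so we make no claim
about untwisted endomorphisms over infinite groups.

\subsection{Higher $K$-groups}
The problem of computing the higher $K$-groups of endomorphisms goes back
to Almkvist~\cite{Alm78} and Grayson~\cite{Gra77}. Let $\tEnd_j(A;M)$ be
the reduced $K_j$ of the exact category of twisted endomorphisms. Let
$E_j(G_1;R)$ be the reduced $K_j$ of the category of f.g.\ projective
$R$-modules $V$ with endomorphisms $(V_t)_{t\in G_1}$, almost all zero. No
relations are imposed on the $V_t$, so $E_j(G_1;R)$ depends only on the
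\emph{set} $G_1$. The functor $V\mapsto(V\otimes_RA,\sum V_t\,t)$ induces
\[
\lambda_*:E_j(G_1;R)\to\tEnd_j(A;M).
\]
In section~\ref{sec:word} we construct a rule $c$ which rewrites each word
in the alphabet $G_1$ as a canonical word for the $\pi$-conjugacy class of
its product. We show that $c$ induces an idempotent operator $c_*$ on
$E_j(G_1;R)$.

\begin{maintheorem}[Main Theorem]\label{thm:main}
Suppose $\xi$ is thin and $\pi$ is torsion-free. For every ring $R$ and
every $j\geq0$ the map $\lambda_*$ is surjective with kernel $\Ker(c_*)$.
Hence
\[
\tEnd_j(A;M)\cong c_*E_j(G_1;R).
\]
\end{maintheorem}

\begin{corollary}\label{cor:higher}
If in addition $R=k$ is an algebraically closed field, then
$\tEnd_0(A;M)$ is free abelian and
$\tEnd_j(A;M)\cong\tEnd_0(A;M)\otimes K_j(k)$ for all $j\geq0$.
\end{corollary}

\subsection{The Novikov Ring}
Let $\Lambda=\bigoplus_{m\geq0}R[G_m]$ be the twisted polynomial ring over
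$A$ and let $\widehat\Lambda=\prod_{m\geq0}R[G_m]$ be its completion. Let
$\Sigma$ consist of the square matrices over $\Lambda$ which become
invertible under the augmentation $\epsilon:\Lambda\to A$. There is a
canonical map $\gamma:\Sigma^{-1}\Lambda\to\widehat\Lambda$. Inverting an
element of $G_1$ turns it into the map from $\Sigma^{-1}RG$ to the Novikov
ring. These are the two coefficient rings of circle-valued Morse
theory~\cite{FR99,Paj00}.

Write $\tK_1$ for the kernel of the map to $K_1(A)$. The main theorem
of~\cite{She03} gives
$\tK_1(\Sigma^{-1}\Lambda)=\epsilon_\Sigma^{-1}(1)/C$, where
$\epsilon_\Sigma$ extends $\epsilon$ and $C$ is generated by the elements
$(1+ab)(1+ba)^{-1}$ with $\epsilon_\Sigma(ab)=\epsilon_\Sigma(ba)=0$. For a
domain $R$ of characteristic zero with fraction field $F$,
Pajitnov~\cite{Paj00} constructed a homomorphism $\mathcal L$ from
$K_1(\widehat\Lambda)$ to the $F$-valued functions on conjugacy classes in
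$G_+$, with
\begin{equation}\label{eq:log}
\mathcal L[1-\alpha]=-\sum_{m\geq1}\frac{\tr(\alpha^m)}{m}.
\end{equation}

\begin{maintheorem}\label{thm:loc}
Suppose $\xi$ is thin.
\begin{itemize}
\item[{\rm a)}] If $R$ is right Noetherian then
$\gamma:\Sigma^{-1}\Lambda\to\widehat\Lambda$ is injective, and
$\Sigma^{-1}RG$ embeds in the Novikov ring.
\item[{\rm b)}] Under the hypotheses of theorem~\ref{thm:class}, the map
$[P,\alpha]\mapsto[1-\alpha]$ is an isomorphism
$\tEnd_0(A;M)\cong\epsilon_\Sigma^{-1}(1)/C$, and $\mathcal L\gamma_*$ is
injective on this free abelian group. In particular
$K_1(\Sigma^{-1}\Lambda)\to K_1(\widehat\Lambda)$ is injective.
\end{itemize}
\end{maintheorem}

For a $C^0$-generic gradient of a circle-valued Morse function, the
logarithm of a torsion counts closed orbits in each free homotopy
class~\cite{Paj00}. By part b), when the fundamental group is torsion-free
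hyperbolic, passing to the logarithm loses nothing on classes in
$\tK_1(\Sigma^{-1}\Lambda)$. The description of the image in
theorem~\ref{thm:class} also has a dynamical consequence.

\begin{corollary}\label{cor:nielsen}
Let $f$ be a self-map of a finite connected CW-complex which induces an
automorphism of $\pi_1$. Suppose the fundamental group of its mapping torus
is torsion-free hyperbolic. Let $I_k(m)$ be the sum of the $k$th powers of
the indices of the fixed point classes of $f^m$. Then
$\exp\sum_{m\geq1}I_k(m)z^m/m$ is a rational function of $z$ for every
$k\geq1$. The set of $m$ for which the Nielsen number $N(f^m)$ vanishes is
eventually periodic.
\end{corollary}

Several of our tools are borrowed. Word difference automata come from the
theory of automatic groups~\cite{Eps92}. The passage from cyclic languages
to traces is due to Berstel and Reutenauer~\cite{BR90}, in the tradition of
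Manning~\cite{Man71}. Varying the bimodule simplicially is a method of
Dundas and McCarthy~\cite{DM94}. The closest precedents for
theorem~\ref{thm:loc}a) are the embeddings of localized free algebras and
free group rings~\cite{DS78,FV92}; our proof is also related to
Sakarovitch's work on rational monoids~\cite{Sak87}.

Section~\ref{sec:def} introduces representations of graphs and gives
examples. Section~\ref{sec:word} constructs $c$ and $c_*$. The results
above are proved in section~\ref{sec:proof}.

\section{Definitions and Examples}\label{sec:def}
\subsection{$\tEnd_j(A;M)$ and $E_j(\Gamma;R)$}
Let $X$ be a set with commuting left and right $\pi$-actions, the left
action being free. Let $\cEnd(A;R[X])$ be the exact category of pairs
$(P,\alpha:P\to P\otimes_AR[X])$ with $P$ f.g.\ projective. The objects
$(P,0)$ give a direct summand $K_j(A)$ of its $j$th $K$-group. The quotient
is $\tEnd_j(A;R[X])$.

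Graphs are directed, and may be infinite. A \emph{closed walk} is a
non-empty word $e_1\cdots e_m$ of consecutive edges which ends where it
starts. We do not identify a closed walk with its rotations. A set is
regarded as a graph with one vertex, so its closed walks are the non-empty
words.

\begin{definition}
A \emph{representation} $V$ of a graph $\Gamma$ consists of a f.g.\
projective right $R$-module $V_v$ for each vertex $v$ and a map
$V_e:V_{v'}\to V_v$ for each edge $e$ from $v$ to $v'$, with almost all
modules and maps zero. Representations form an exact category
$\Rep(\Gamma;R)$. Let $E_j(\Gamma;R)$ be the quotient of its $j$th
$K$-group by that of the subcategory in which all $V_e=0$. For commutative
$R$ the \emph{character} of $V$ is the function
$\chi_V(e_1\cdots e_m)=\tr(V_{e_1}\cdots V_{e_m})$ on closed walks.
\end{definition}

The group $E_j(\Gamma;R)$ is the direct limit of the groups of the finite
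subgraphs. A graph morphism $p$ induces an exact functor $p_*$, which takes
the direct sum of the modules over each vertex and adds the maps over each
edge. Similarly a labelling $\lambda$ of the edges by elements of $X$
induces
\[
\lambda_*:\Rep(\Gamma;R)\to\cEnd(A;R[X]);\quad
V\mapsto\Bigl(\bigoplus_vV_v\otimes_RA,\ \sum_eV_e\lambda(e)\Bigr).
\]
Suppose that elements $a_v\in\pi$ are given and that
\begin{equation}\label{eq:gauge}
\lambda'(e)=a_v^{-1}\lambda(e)a_{v'}\quad
\text{for each edge $e$ from $v$ to $v'$.}
\end{equation}
Then conjugation by the diagonal matrix $(a_v)$ is a natural isomorphism
$\lambda'_*\cong\lambda_*$.

We need an integral version of the Brauer--Nesbitt theorem.

\begin{lemma}\label{lem:BN}
If $R$ is a principal ideal domain of characteristic zero then
$E_0(\Gamma;R)$ is free abelian and its elements are determined by their
characters.
\end{lemma}
\begin{proof}
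Let $F$ be the fraction field. The group $E_0(\Gamma;F)$ is free on the
simple representations with some $V_e\neq0$. Given a class with character
zero, add representations with zero maps to make its virtual dimension zero
at each vertex. Its trace then vanishes on the whole path algebra. Traces
of distinct simple modules are linearly independent in characteristic zero,
so the class is zero.

It remains to see that $K_0\Rep(\Gamma;R)\to K_0\Rep(\Gamma;F)$ is
injective. Each representation over $R$ is filtered by lattices in the
composition factors of its extension to $F$. So it suffices to show that
two lattices $V,V'$ in one $F$-representation have the same class. By
scaling and inserting intermediate lattices we may assume
$pV\subset V'\subset V$ with $p$ prime. Then $\overline U=V/V'$ is a
representation over the field $R/p$. Lift its matrices arbitrarily to
obtain $U\in\Rep(\Gamma;R)$ with $U/pU=\overline U$. The fibre product
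$V\times_{\overline U}U$ is an extension of $V$ by $pU\cong U$, and also of
$U$ by $V'$. Hence $[V]=[V']$.
\end{proof}

\subsection{Thin Homomorphisms}
For a word $w$ in the alphabet $G_1$ let $\overline w\in G$ be its product.
Write $w\sim w'$ if $\overline{w'}=d^{-1}\overline wd$ for some $d\in\pi$.
Equivalent words have the same length.

\begin{definition}\label{def:Gamma}
For $n\geq0$ the vertices of the graph $\Gamma_n$ are the tuples
$a=(a_0,\dots,a_n)\in\pi^{n+1}$ with $a_0=1$. There is one edge $(a,t,a')$
from $a$ to $a'$ for each $t\in G_1$. Its \emph{$i$th label} is
$a_i^{-1}ta'_i\in G_1$, for $0\leq i\leq n$.
\end{definition}

Thus $\Gamma_0=G_1$, and $\Gamma_1$ has vertex set $\pi$. There is a closed
walk at $d$ in $\Gamma_1$ with label words $(w,w')$ if and only if
$\overline{w'}=d^{-1}\overline wd$, and it is then unique. Consequently
$K(T)$ is the set of vertices of $\Gamma_1$ which lie on a closed walk with
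all labels in $T$.

\begin{lemma}\label{lem:walks}
Suppose $\xi$ is thin and $\pi$ is torsion-free. Taking labels is a
bijection from the closed walks in $\Gamma_n$ to the tuples
$(w_0,\dots,w_n)$ of equivalent non-empty words.
\end{lemma}
\begin{proof}
A closed walk with these labels is the same as a choice of elements
$a_i\in\pi$ with $\overline{w_i}=a_i^{-1}\overline{w_0}a_i$. If $d\in\pi$
commutes with $\overline{w_0}\in\langle T\rangle$ then all powers of $d$
lie in $K(T)$, so $d=1$. Hence the $a_i$ are unique.
\end{proof}

\begin{proposition}\label{prop:examples}
The homomorphism $\xi$ is thin if $G$ is word hyperbolic. It is also thin
if $G=\Z^r\rtimes_\phi\Z$, $\xi$ is the projection, and $\phi$ has no
eigenvalue of modulus one.
\end{proposition}
\begin{proof}
Extend a closed walk in $\Gamma_1$ with labels in $T$ periodically, with
edges $(d_{i-1},t_i,d_i)$ for $i\in\Z$. We must bound $d_0$ in terms
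of $T$.

In the first case use a word metric $\rho$ for a finite generating set
containing $T$, and let $\ell$ bound $|\xi|$ on the generators. Put
$g_0=1$, $g_i=g_{i-1}t_i$ and $h_i=g_id_i$. Both sequences have steps in
$T$ and $\xi(g_i)=\xi(h_i)=i$. Therefore
$|i-j|/\ell\leq\rho(g_i,g_j)\leq|i-j|$, and likewise for $(h_i)$. These two
bi-infinite quasi-geodesics are a finite distance apart, since $(d_i)$ is
periodic. By the stability of quasi-geodesics~\cite[III.H]{BH99} their
Hausdorff distance is at most a constant $H$ depending only on $\rho$ and
$\ell$. Choose $j$ with $\rho(g_0,h_j)\leq H$. Then $|j|\leq\ell H$, so
$\rho(1,d_0)\leq H+\ell H$.

In the second case $d_i=\phi(d_{i-1})+b_i$ with $b_i$ in the finite set
$T^{-1}T$. Summing a geometric series on each of the contracting and
expanding subspaces of $\phi$ bounds all periodic solutions uniformly.
\end{proof}

\begin{example}\label{ex:failure}
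Let $\pi=\Z^2\rtimes F_2$, where the free group $F_2$ acts through a
surjection onto $\SL_2(\Z)$. Let $G=\pi\times\Z$, so that endomorphisms are
untwisted. Write $\Z[\Z^2]=\Z[x^{\pm1},y^{\pm1}]$ and put $\alpha=x+2y$ and
$\beta=y+2x$. The monomials $x^iy^j$ and $x^jy^i$ are conjugate in $\pi$,
because $\SL_2(\Z)$ is transitive on vectors with a given greatest common
divisor. So $\tau_\alpha=\tau_\beta$.

Nevertheless $[\alpha]-[\beta]$ has infinite order in $\tEnd_0(\Z\pi)$. To
see this, order $F_2$ and embed $\Z\pi$ in the skew field $D$ of twisted
Malcev--Neumann series $\sum_{h\in F_2}c_hh$ with $c_h\in\Q(x,y)$. If a
non-zero multiple of $[\alpha]-[\beta]$ vanished in $\tEnd_0(D)$, the
Jordan--H\"older theorem would give $c\neq0$ with $c\alpha=\beta c$.
Comparing a non-zero coefficient gives $h(\alpha)=\beta$ for some
$h\in F_2$. Then $h$ exchanges $x$ and $y$, which is impossible with
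determinant $1$.
\end{example}

\section{The canonical word $c$}\label{sec:word}
\subsection{Rational Maps}
We show that certain maps of closed walks act on the groups $E_j$, although
they do not come from maps of graphs. The product $\Gamma\times\Gamma'$ has
pairs of vertices as vertices and pairs of edges as edges. Its closed walks
are the pairs of closed walks of equal length. Each
$U\in\Rep(\Gamma\times\Gamma';\Z)$ defines an exact functor
$\Phi_U:\Rep(\Gamma;R)\to\Rep(\Gamma';R)$ by
\[
\Phi_U(V)_{v'}=\bigoplus_vV_v\otimes_\Z U_{(v,v')},\qquad
\Phi_U(V)_{e'}=\sum_eV_e\otimes U_{(e,e')}.
\]
If all edge maps of $U$, or all those of $V$, vanish then so do those of
$\Phi_U(V)$. By the additivity theorem every class
$u\in E_0(\Gamma\times\Gamma';\Z)$ therefore induces a map
$\Phi_u:E_j(\Gamma;R)\to E_j(\Gamma';R)$. For $j=0$ and commutative $R$,
\begin{equation}\label{eq:char}
\chi_{\Phi_u(x)}(w')=\sum_w\chi_x(w)\chi_u(w,w').
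\end{equation}
Moreover $\Phi_{U'}\Phi_U\cong\Phi_{U*U'}$, where
$(U*U')_{(v,v'')}=\bigoplus_{v'}U_{(v,v')}\otimes U'_{(v',v'')}$ and
similarly on edges, and
\begin{equation}\label{eq:conv}
\chi_{U*U'}(w,w'')=\sum_{w'}\chi_U(w,w')\chi_{U'}(w',w'').
\end{equation}

\begin{definition}
Let $f$ be a length-preserving map from the closed walks of $\Gamma$ to
those of $\Gamma'$. We call $f$ a \emph{rational map} if for each finite
subgraph $\Delta\subset\Gamma$ there is a class
$u\in E_0(\Delta\times\Gamma';\Z)$ such that $\chi_u(w,w')$ is $1$ when
$w'=f(w)$ and $0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:functor}
A rational map induces $f_*:E_j(\Gamma;R)\to E_j(\Gamma';R)$ for every $R$
and $j$. Composites of rational maps are rational and $(f'f)_*=f'_*f_*$. A
graph morphism $p$ gives a rational map, which induces the map $p_*$
defined earlier.
\end{lemma}
\begin{proof}
By lemma~\ref{lem:BN} over $\Z$, the class $u$ is unique. Hence the maps
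$\Phi_u$ are compatible as $\Delta$ grows, and they define $f_*$. The
statement about composites follows from~(\ref{eq:conv}). For a morphism $p$
take $U=\Z$ at the vertices $(v,pv)$, with identity maps on the edges
$(e,pe)$ and zero elsewhere.
\end{proof}

Our source of rational maps is the following theorem of Berstel and
Reutenauer~\cite{BR90}. We recall a proof along the lines of~\cite{BCR96}.

\begin{theorem}\label{thm:BR}
Let $L$ be a regular language of non-empty words in a finite alphabet $E$.
Suppose $L$ is closed under rotation and that $w\in L\Leftrightarrow
w^k\in L$ for all $k\geq1$. Then the indicator function of $L$ is the
character of a class in $E_0(E;\Z)$.
\end{theorem}
\begin{proof}
The indicator factors through a function $\varphi$ on the finite syntactic
semigroup $S$, with $\varphi(xy)=\varphi(yx)$ and
$\varphi(x^k)=\varphi(x)$. Write $x\leq y$ if $x$ lies in the ideal
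generated by $y$, and let $x^\omega$ be the idempotent power of $x$. In a
finite semigroup, idempotents with $e\leq e'\leq e$ have the form $e=ab$,
$e'=ba$. So $\varphi(x)$ depends only on the ideal generated by $x^\omega$.
By M\"obius inversion $\varphi$ is an integer combination of the indicators
of the conditions $e\leq x^\omega$, with $e$ idempotent.

Let $J=\{y\mid y\leq e\leq y\}$. Let $x$ act on $\Z[J]$ by the matrix $P_x$
which sends $y$ to $yx$ if $yx\in J$ and to zero otherwise. If $P_x$ is not
nilpotent then $e\leq x^\omega$. Conversely, if $e=ax^\omega b$ then
$ea x^\omega\in J$ is fixed by $x^\omega$. In this case $P_x$ permutes a
non-empty subset of $J$, so it has eigenvalue $1$. The indicator of
$e\leq x^\omega$ is therefore
$1-\det(1-P_x)=\sum_{k\geq1}(-1)^{k-1}\tr(\wedge^kP_x)$.
\end{proof}

Call a length-preserving map $f$ of closed walks \emph{finite-state} if it
commutes with rotations and powers and satisfies the following condition.
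For each finite subgraph of $\Gamma$ there is a homomorphism $\mu$ from the
free monoid on its edges to a finite monoid, such that the first edge of
$f(e_1\cdots e_m)$ is a function $\psi(e_1,\mu(e_2\cdots e_m))$.

\begin{corollary}\label{cor:finite}
Finite-state maps are rational.
\end{corollary}
\begin{proof}
Fix a finite subgraph $\Delta$. The pairs $(w,f(w))$ with $w$ in $\Delta$
form a language $L$ over a finite set of edges of $\Delta\times\Gamma'$. A
pair $(w,w')$ lies in $L$ if and only if $w$ is a closed walk and, for
every factorization $w=w_1ew_2$, the letter of $w'$ opposite $e$ is
$\psi(e,\mu(w_2)\mu(w_1))$. This is a regular condition. Since $f$ commutes
with rotations and powers, theorem~\ref{thm:BR} applies to $L$. Place the
resulting virtual module at each vertex of a finite subgraph containing
these edges, and use the given matrices on the edges.
\end{proof}

\subsection{Construction of $c$}
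Assume now that $\xi$ is thin and $\pi$ is torsion-free. Choose finite sets
$T_1\subset T_2\subset\cdots$ with union $G_1$. For $g\in G_+$ put
\[
D_i(g)=\{d\in\pi\mid d^{-1}g^kd\in\langle T_i\rangle
\text{ for some }k\geq1\}.
\]
If $g\in\langle T_r\rangle$ then $1\in D_r(g)$, and
$D_i(g)\subset K(T_r)$ for $i\leq r$. Let $D(g)$ be the first non-empty set
in the sequence $D_1(g),D_2(g),\dots$. It is finite.

Since $\pi$ is torsion-free, it acts freely by left translation on its
non-empty finite subsets. So we can choose a point $b(D)\in D$ in each such
subset with $b(aD)=a\,b(D)$. Put $\delta(g)=b(D(g))$. Then
\begin{equation}\label{eq:delta}
\delta(g^k)=\delta(g),\qquad \delta(a^{-1}ga)=a^{-1}\delta(g)
\qquad(k\geq1,\ a\in\pi).
\end{equation}

\begin{definition}\label{def:c}
For $w=t_1\cdots t_m$ and $0\leq i\leq m$ let
$\delta_i=\delta(t_{i+1}\cdots t_mt_1\cdots t_i)$. The word $c(w)$ has
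$i$th letter $\delta_{i-1}^{-1}t_i\delta_i$.
\end{definition}

\begin{proposition}\label{prop:c}
\begin{itemize}
\item[{\rm a)}] $c(w)\sim w$, and $w\sim w'$ implies $c(w)=c(w')$.
\item[{\rm b)}] The map $c$ is rational. So is the map from closed walks of
$\Gamma_n$ to closed walks of $\Gamma_{n+1}$ given on labels by
\[
h(w_0,\dots,w_n)=(c(w_0),w_0,\dots,w_n).
\]
\end{itemize}
\end{proposition}
\begin{proof}
a) Since $\delta_m=\delta_0$ we have
$\overline{c(w)}=\delta_0^{-1}\overline w\delta_0$. If $w\sim w'$, the
corresponding closed walk in $\Gamma_1$ has vertices $d_i$ with
$t'_i=d_{i-1}^{-1}t_id_i$. The products of the $i$th rotations of $w$ and
$w'$ are conjugate by $d_i$. So $\delta'_i=d_i^{-1}\delta_i$
by~(\ref{eq:delta}), and $c(w')=c(w)$.

b) By~(\ref{eq:delta}) both maps commute with rotations and powers. Fix
$r$. For $i\leq r$ and a word $w$ in $T_r$, let $\mu_i(w)$ be the following
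relation on the finite set $K(T_r)$. It contains $(d,d')$ when there is a
walk in $\Gamma_1$ from $d$ to $d'$, with all vertices in $K(T_r)$, whose
label words are $w$ and some word in $T_i$. Then
$\mu=(\mu_1,\dots,\mu_r)$ is a homomorphism to a finite monoid. Closed
walks with labels in $T_r$ stay in $K(T_r)$, so
\[
D_i(\overline w)=\{d\mid(d,d)\in\mu_i(w)^k\text{ for some }k\geq1\}.
\]
Hence $\delta(\overline w)$ is a function of $\mu(w)$. It follows that
$\delta_0$ and $\delta_1$ are determined by $t_1$ and
$\mu(t_2\cdots t_m)$, so $c$ is finite-state.

If a closed walk in $\Gamma_n$ has first edge $(a,t_1,a')$, its image under
$h$ has first edge
\[
\bigl((1,\delta_0^{-1}a),\ \delta_0^{-1}t_1\delta_1,\
(1,\delta_1^{-1}a')\bigr),
\]
where $\delta_0,\delta_1$ are computed from $w_0$. So $h$ is finite-state
too. Now apply corollary~\ref{cor:finite}.
\end{proof}

By a) each equivalence class contains exactly one word fixed by $c$, which
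we call \emph{canonical}. By lemma~\ref{lem:functor} the operator $c_*$ on
$E_j(G_1;R)$ is idempotent.

\section{Proof of Theorems~\ref{thm:class}, \ref{thm:main}
and~\ref{thm:loc}}\label{sec:proof}
We begin with the consequences of theorem~\ref{thm:main}. Here $\lambda$ is
the tautological labelling of the graph $G_1$.

\begin{proof}[Proof of theorem~\ref{thm:class}]
For $x\in E_0(G_1;R)$ let $\tau$ be the trace function of $\lambda_*x$.
Expanding $(\sum V_tt)^m$ and using~(\ref{eq:char}) gives
\begin{equation}\label{eq:tau}
\tau(\overline w)=\sum_{w'\sim w}\chi_x(w')=\chi_{c_*x}(c(w)).
\end{equation}
The character of $c_*x$ vanishes on words which are not canonical. So
$\tau=0$ implies $c_*x=0$ by lemma~\ref{lem:BN}, and then $\lambda_*x=0$ by
theorem~\ref{thm:main}. As $\lambda_*$ is surjective, this proves
injectivity. The group is free abelian because it is isomorphic to a
subgroup of $E_0(G_1;R)$.

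Next we check that $\tau$ is rational. If $w=t_1\cdots t_m$ then every
element of $G$ has the form $\overline w^{\,k}t_1\cdots t_ia$ with
$k\in\Z$, $0\leq i<m$ and $a\in\pi$. Hence
\begin{equation}\label{eq:rot}
\text{each $G$-conjugate of $\overline w$ is $\pi$-conjugate to the product
of a rotation of $w$.}
\end{equation}
Since $c$ commutes with rotation, (\ref{eq:tau}) shows that $\tau$ is
conjugation-invariant. Condition 1 of definition~\ref{def:rational} holds
because $x$ involves finitely many letters. Given a finite $T$, let
$u\in E_0(T\times G_1;\Z)$ represent $c$ on words in $T$, and let
$u^t\in E_0(G_1\times T;\Z)$ be its transpose. By~(\ref{eq:char})
and~(\ref{eq:tau}) the function $w\mapsto\tau(\overline w)$ is the
character of $\Phi_{u^t}(c_*x)$. This is condition 2.

Conversely let $\tau$ be rational. By condition 1 and~(\ref{eq:rot}) there
is a finite $T\subset G_1$ such that each element of the support of $\tau$
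is $\pi$-conjugate into $\langle T\rangle$. Since $c$ is rational, it takes
words in $T$ to words in some finite $T'$. The indicator of the canonical
words in $T'$ is a character: restrict the class representing $c$ to the
diagonal of $T'\times T'$. Tensor this restriction with the class provided
by condition 2 for $T'$. The result $x\in E_0(T';R)$ has character
$\tau(\overline w)$ on canonical words in $T'$ and zero on all other words.
By the first equality in~(\ref{eq:tau}), the trace function of $\lambda_*x$
is $\tau$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:higher}]
The category $\Rep(G_1;k)$ is abelian, its objects have finite length, and
its simple objects have endomorphism ring $k$. By d\'evissage,
$E_0(G_1;k)$ is free abelian and tensor product gives an isomorphism
$E_0(G_1;k)\otimes K_j(k)\cong E_j(G_1;k)$. The functors $\Phi_U$ commute
with tensoring by a vector space, so $c_*$ corresponds to $c_*\otimes1$.
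\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:nielsen}]
Let $G$ be the fundamental group of the mapping torus. The fixed point
classes of $f^m$ correspond to $\pi$-conjugacy classes in $G_m$. By the
Reidemeister--Wecken trace formula (see~\cite{Jia96}) their indices are the
values of $\tau=\sum_i(-1)^i\tau_{\alpha_i}$, where $\alpha_i$ is the
twisted endomorphism of the cellular $i$-chains of the universal cover.
Taking tensor products of matrices shows that the pointwise power $\tau^k$
is again rational. By theorem~\ref{thm:class} it equals
$\tau_\alpha-\tau_\beta$ for some matrices $\alpha,\beta$ over $\Z[G_1]$.
Sending every group element to $1$ gives integer matrices $X,Y$ with
$I_k(m)=\tr X^m-\tr Y^m$. The series in question is then
$\det(1-zY)/\det(1-zX)$. Finally $N(f^m)=0$ if and only if $I_2(m)=0$, and
the Skolem--Mahler--Lech theorem applies to the linear recurrence
sequence $I_2$.
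\end{proof}

\subsection{Resolving the Bimodule}
In outline, the proof of theorem~\ref{thm:main} runs as follows. We resolve
$M$ by bimodules $M_n$ induced from $R$, and identify $\tEnd_j(A;M_n)$ with
$E_j(\Gamma_n;R)$. By lemma~\ref{lem:walks} the closed walks of the graphs
$\Gamma_n$ form the nerve of the equivalence relation $\sim$. Inserting the
canonical word contracts each component of this nerve. Since that operation
is rational, it also acts on $K$-groups.

The identification rests on a form of the trace property of the $K$-theory
of endomorphisms. For $K_0$ and finite bimodules this property is
in~\cite{DKNP}; the general principle is due to Nikolaus. We prove the case
we need.

\begin{lemma}\label{lem:trace}
Let $Y$ be a right $\pi$-set and let $X=\pi\times Y$, with $\pi$ acting on
the left of the first factor and on the right of the second. The labelling
$y\mapsto(1,y)$ induces isomorphisms
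$E_j(Y;R)\cong\tEnd_j(A;R[X])$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Put $N=R[Y]$, so that $P\otimes_AR[X]=P\otimes_RN$. Objects of $\Rep(Y;R)$
are pairs $(V,\beta:V\to V\otimes_RN)$. Let $\cB$ be the exact category of
quadruples $b=(P,V,p,q)$, where $P$ and $V$ are f.g.\ projective over $A$
and $R$ respectively, $p:V\to P$ is $R$-linear and $q:P\to V\otimes_RN$ is
$A$-linear. There are exact functors
\begin{align*}
\Psi&:\cB\to\Rep(Y;R), & b&\mapsto(V,qp),\\
\Theta&:\cB\to\cEnd(A;R[X]), & b&\mapsto(P,(p\otimes1)q),\\
I&:\Rep(Y;R)\to\cB, & (V,\beta)&\mapsto
(V\otimes_RA,\,V,\,x\mapsto x\otimes1,\,x\otimes a\mapsto\beta(x)a).
\end{align*}
We have $\Psi I=1$, and $\Theta I$ is the functor in the statement. The
objects $O(P)=(P,0,0,0)$ and $(0,V,0,0)$ give a direct summand
$K_j(A)\oplus K_j(R)$ of $K_j(\cB)$. Let $Q_j$ be the quotient. We show
that $\Psi$ and $\Theta$ induce isomorphisms from $Q_j$ to $E_j(Y;R)$ and
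to $\tEnd_j(A;R[X])$.

Let $\tilde p:V\otimes_RA\to P$ extend $p$, and define
\[
b'=\bigl((V\otimes_RA)\oplus P,\ V,\ x\mapsto(x\otimes1,0),\
(y,z)\mapsto q(\tilde py+z)\bigr).
\]
The maps $(y,z)\mapsto z$ and $(y,z)\mapsto\tilde py+z$ give natural exact
sequences
\[
0\to I\Psi(b)\to b'\to O(P)\to0,\qquad
0\to O(V\otimes_RA)\to b'\to b\to0.
\]
By additivity $I\Psi$ is the identity on $Q_j$. This deals with $\Psi$.

For $\Theta$ we pass to bounded chain complexes, which does not change
$K$-theory~\cite[1.11.7]{TT90}. Cofibrations are the degreewise admissible
monomorphisms. Let $w$ be the class of maps of complexes in $\cB$ which are
quasi-isomorphisms on $P$. Let $\mathcal A$ be the category of complexes in
$\cB$ with $P$ acyclic, with quasi-isomorphisms as weak equivalences.
Waldhausen's fibration theorem~\cite[1.6.4]{Wal85} gives a fibre sequence
\[
K(\mathcal A)\to K(\cB)\to K(\mathrm{Ch}^b\cB,w),
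\]
whose second map is surjective on $K_0$. We identify the outer terms by the
approximation theorem~\cite[1.6.7]{Wal85}. Both functors below reflect weak
equivalences, and mapping cylinders are available. So it suffices to lift
each map out of the image of an object, up to a weak equivalence onto its
target.

The first functor sends $b\in\mathcal A$ to $V$. Factor a given chain map
$V\to V''$ as a degreewise split injection $V\to V'$ followed by a
quasi-isomorphism. Since $P$ is contractible, $p$ extends to a chain map
$p':V'\to P$. Then $b\to(P,V',p',q)$ is the required lift. So
$K(\mathcal A)\simeq K(R)$, with inverse induced by $V\mapsto(0,V,0,0)$.

The second functor is $\Theta$. Let $\phi:\Theta(b)\to(P',\alpha')$ be a
chain map. Choose a bounded complex $P''$ with zero differential such that
$P'\oplus P''$ is f.g.\ free over $A$ in each degree. As a complex of free
$R$-modules, $P'\oplus P''$ is the union of the subcomplexes spanned by
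finitely many basis elements. Choose one of these, $V'$, with
$\phi p(V)\subset V'$ and $\alpha'(P')\subset V'\otimes_RN$. The second
inclusion need only be checked on finitely many $A$-module generators. Let
$p':V'\to P'$ be the projection. Then
$(\phi,\phi p):b\to(P',V',p',\alpha')$ is a morphism which lifts $\phi$
exactly.

It follows that $\Theta$ identifies $K_j(\cB)/K_j(R)$ with
$K_j\cEnd(A;R[X])$. Dividing by $K_j(A)$ completes the proof.
\end{proof}

Now let $X_n=\pi^{n+1}\times G_1$, with actions $b(a;t)b'=(ba;btb')$.
Deleting and repeating the entries $a_i$ makes $X_\bullet$ a simplicial
set. It is the product of a contractible simplicial set with the discrete
set $G_1$. Hence $M_\bullet=R[X_\bullet]$ is a resolution of $M$ by
$A$-bimodules.

There are also graph morphisms $\partial_i:\Gamma_n\to\Gamma_{n-1}$ which
omit the $i$th label. For $i>0$, delete $a_i$ and $a'_i$. For $i=0$, put
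\[
\partial_0(a,t,a')=\bigl(a_1^{-1}(a_1,\dots,a_n),\ a_1^{-1}ta'_1,\
{a'_1}^{-1}(a'_1,\dots,a'_n)\bigr).
\]

\begin{lemma}\label{lem:identify}
The labelling $\lambda_n(a,t,a')=(a;t)$ induces isomorphisms
$E_j(\Gamma_n;R)\cong\tEnd_j(A;M_n)$ which commute with the face maps.
\end{lemma}
\begin{proof}
We have $X_n\cong\pi\times Y_n$, where $Y_n=\{(a;t)\mid a_0=1\}$. The
labelling is a graph morphism $\Gamma_n\to Y_n$, and it is bijective on
closed walks. The inverse bijection recovers the end $a'$ of each edge from
the cyclically next letter, so it is finite-state. By
corollary~\ref{cor:finite} and lemma~\ref{lem:functor} we obtain
$E_j(\Gamma_n;R)\cong E_j(Y_n;R)$. Now apply lemma~\ref{lem:trace}.

For $i>0$ we have $\lambda_{n-1}\partial_i=\partial_i\lambda_n$. For $i=0$
and $e=(a,t,a')$,
\[
\lambda_{n-1}(\partial_0e)=a_1^{-1}\cdot\partial_0\lambda_n(e)\cdot a'_1.
\]
This has the form~(\ref{eq:gauge}), so the two labellings induce isomorphic
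functors.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Consider the complex $E_j(\Gamma_\bullet;R)$ with differential
$\partial=\sum(-1)^i\partial_{i*}$. By lemma~\ref{lem:walks} and
proposition~\ref{prop:c}a), the following identities hold on the closed
walks of $\Gamma_n$:
\[
\partial_0h=1,\qquad
\partial_{i+1}h=h\partial_i\ \ (n\geq1),\qquad
\partial_1h=c\ \ (n=0),\qquad
c\,\partial_0=c\,\partial_1\ \ (n=1).
\]
All these maps are rational, so the same identities hold on $E_j$. Thus
$\partial h_*+h_*\partial=1$ in positive degrees, while
$\partial h_*=1-c_*$ in degree zero and $c_*\partial=0$. The complex is
therefore exact in positive degrees, and
\begin{equation}\label{eq:H0}
H_0\bigl(E_j(\Gamma_\bullet;R)\bigr)=E_j(G_1;R)/\Ker(c_*).
\end{equation}

Let $s_\bullet\mathcal C$ be the simplicial set of objects in Waldhausen's
construction for an exact category $\mathcal C$. It is connected and
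$\pi_{j+1}|s_\bullet\mathcal C|=K_j(\mathcal C)$~\cite[1.4]{Wal85}. For an
$A$-bimodule $M'$, the set $s_q\cEnd(A;M')$ is a disjoint union over flags
$P$ of f.g.\ projective $A$-modules with chosen subquotients. The part over
$P$ is the abelian group of filtration-preserving maps
$P\to P\otimes_AM'$. If the flag has graded pieces $P_1,\dots,P_q$, a
splitting identifies this group with
$\bigoplus_{k\leq l}\operatorname{Hom}_A(P_l,P_k\otimes_AM')$, which is an
exact functor of $M'$. So $s_q\cEnd(A;M_\bullet)\to s_q\cEnd(A;M)$ is a
weak equivalence to a discrete set for each $q$. Consequently
\[
\bigl|\,n\mapsto|s_\bullet\cEnd(A;M_n)|\,\bigr|\ \simeq\
|s_\bullet\cEnd(A;M)|.
\]
A simplicial connected space has a spectral sequence of homotopy
groups~\cite[Theorem B.5]{BF78}. By lemma~\ref{lem:identify} it reads
\[
H_n\bigl(K_j(A)\oplus E_j(\Gamma_\bullet;R)\bigr)\ \Longrightarrow\
K_{n+j}\cEnd(A;M),
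\]
where the summand $K_j(A)$ is simplicially constant. We have shown that it
is concentrated in the column $n=0$. On the reduced part its edge map is
induced by $\lambda_*$, so the theorem follows from~(\ref{eq:H0}).
\end{proof}

\subsection{The Localization}
Put $S=\Sigma^{-1}\Lambda$. We first recall Higman's linearization.

\begin{lemma}\label{lem:linear}
Every $x\in S$ can be written $x=x_0+a\alpha(1-\alpha)^{-1}b$, where
$x_0\in A$, $a$ is a row and $b$ a column over $A$, and $\alpha$ is a
square matrix over $M$.
\end{lemma}
\begin{proof}
Every element of $S$ is an entry of the inverse of some $\sigma\in\Sigma$,
because $\Sigma$ is closed under block triangular sums. Multiplying
$\sigma$ by $\epsilon(\sigma)^{-1}$ gives $x=a(1-\alpha)^{-1}b$ with $a,b$
over $A$ and $\alpha$ over $R[G_+]$. A term of $\alpha$ of degree greater
than one is a product $yz$ of a column and a row of smaller positive
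degree. Write $\alpha=\alpha'+yz$. Then $(1-\alpha)^{-1}$ is the upper left
block of the inverse of
$\left(\begin{smallmatrix}1-\alpha'&-y\\-z&1\end{smallmatrix}\right)$.
After finitely many such enlargements $\alpha$ has entries in $M$. Take
$x_0=ab$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:loc}a)]
A \emph{system} over a finite alphabet $E$ is a triple
$s=(u,(\beta_e)_{e\in E},v)$ consisting of a row, square matrices and a
column over $R$. Its coefficients are
$s(e_1\cdots e_m)=u\beta_{e_1}\cdots\beta_{e_m}v$, for $m\geq0$. If
$E=T\subset G_1$ then its \emph{value} is
$u(1-\sum\beta_tt)^{-1}v\in S$.

The value depends only on the coefficients. By taking a difference we may
suppose that they all vanish. As $R$ is right Noetherian, the module
spanned by the columns $\beta_{t_1}\cdots\beta_{t_m}v$ is generated by the
columns of a finite matrix $p$. Then $up=0$, $v=pv'$ and
$\beta_tp=p\beta'_t$ for suitable $v'$ and $\beta'_t$. So the value is
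$up(1-\sum\beta'_tt)^{-1}v'=0$.

Now suppose $\gamma(x)=0$. In lemma~\ref{lem:linear} we have $x_0=0$, and
$x$ is the upper right entry of $(1-\beta)^{-1}$, where
\[
\beta=\begin{pmatrix}0&a\alpha&a\alpha b\\0&\alpha&\alpha b\\0&0&0
\end{pmatrix}.
\]
So $x$ is the value of a system $s=(u,(\beta_t),v)$ over a non-empty finite
set $T\subset G_1$, and
\begin{equation}\label{eq:zero}
\sum_{\overline w=g}s(w)=0\qquad\text{for all }g\in G.
\end{equation}

Let $E$ be the finite set of edges of $\Gamma_1$ with both ends in $K(T)$
and both labels in $T$. Two words $w,w'$ in $T$ have the same product if
and only if they label a walk in $E$ from $1$ to $1$. Order $T$, and call
$w'$ \emph{least} if it is lexicographically first among the words in $T$
with its product. The words which are not least are the labels $w'$ of
those walks from $1$ to $1$ in which $w<w'$, so they form a regular
language. Hence the set $L$ of walks from $1$ to $1$ with $w'$ least is
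regular. Each word $w$ in $T$ occurs as the $0$th label of exactly one walk
in $L$.

Choose a deterministic automaton for $L$, and regard it as a system
$(u',(N_e),v')$ whose coefficients are the indicator of $L$. Let $I_{d,d'}$
be the matrix units indexed by $K(T)$, and let $\iota$ be the unit column
at $1\in K(T)$. Define a system over $E$ by
\[
\tilde u=u\otimes u'\otimes\iota^t,\qquad
\tilde\beta_e=\beta_t\otimes N_e\otimes I_{d,d'}\ \text{ for }e=(d,t,d'),
\qquad\tilde v=v\otimes v'\otimes\iota.
\]
Its coefficient is $s(w)$ on a walk in $L$ with labels $(w,w')$, and is
zero outside $L$. Adding together the matrices $\tilde\beta_e$ which have
the same label $t$ gives a system over $T$ with the same coefficients as
$s$. Adding instead those with the same label $d^{-1}td'$ gives a system
whose coefficients vanish, by~(\ref{eq:zero}). Therefore
\[
x=\tilde u\Bigl(1-\sum_e\tilde\beta_e\,t\Bigr)^{-1}\tilde v,\qquad
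0=\tilde u\Bigl(1-\sum_e\tilde\beta_e\,d^{-1}td'\Bigr)^{-1}\tilde v.
\]
The two matrices being inverted are conjugate by
$1\otimes1\otimes\operatorname{diag}(d)_{d\in K(T)}$, which fixes
$\tilde u$ and $\tilde v$. Hence $x=0$.

Finally choose $z\in G_1$. Conjugation by $z$ preserves $\Lambda$ and
$\Sigma$, so it extends to $S$. Thus $\Sigma^{-1}RG$ is the Ore
localization $S[z^{-1}]$, and it embeds in the Novikov ring
$\widehat\Lambda[z^{-1}]$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:loc}b)]
The assignment $[P,\alpha]\mapsto[1-\alpha]$ is additive on exact
sequences, so it defines a homomorphism $\tEnd_0(A;M)\to\tK_1(S)$.
By~\cite[Theorem 2]{She03} and lemma~\ref{lem:linear}, every element of
$\tK_1(S)$ is represented by a unit $1+a\alpha(1-\alpha)^{-1}b$. The
identity $[1+yz]=[1+zy]$ for rectangular matrices gives
\[
[1+a\alpha(1-\alpha)^{-1}b]=[1+ba\alpha(1-\alpha)^{-1}]
=[1-(1-ba)\alpha]-[1-\alpha].
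\]
So the homomorphism is surjective.

By~(\ref{eq:rot}) the conjugacy class of $g\in G_m$ is a union of $r$
classes under $\pi$-conjugacy, where $1\leq r\leq m$. The function
$\tau_\alpha$ is constant on it by theorem~\ref{thm:class}.
By~(\ref{eq:log}) the value of $\mathcal L[1-\alpha]$ on this class is
$-(r/m)\,\tau_\alpha(g)$. Theorem~\ref{thm:class} now shows that the
composite
\[
\tEnd_0(A;M)\to\tK_1(S)\xrightarrow{\gamma_*}\tK_1(\widehat\Lambda)
\xrightarrow{\mathcal L}\{\text{class functions }G_+\to F\}
\]
is injective. Hence the first map is an isomorphism and
$\mathcal L\gamma_*$ is injective on $\tK_1(S)$. Since $\gamma_*$ is the
identity on the complementary summand $K_1(A)$, it is injective on
$K_1(S)$.
\end{proof}

\end{document}
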